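\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\rr}{\mathfrak r}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ii}{\mathfrak i}
\newcommand{\LL}{\mathfrak L}
\newcommand{\GG}{\mathfrak G}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
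\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}

\title[Quantum integrable hierarchies of SUSY $W$-algebras]{Quantum integrable hierarchies of supersymmetric $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be $\gl(M|N)$, $\ssl(M|N)$ with $M\ne N$, or $\osp(M|2N)$, and let $f$ be the odd nilpotent element of any $\osp(1|2)$ subalgebra. We construct an infinite supersymmetric hierarchy of Drinfeld--Sokolov type on the classical $W$-algebra $\mathcal W(\bar\g,f)$ and prove that it can be quantized. We also obtain infinitely many commuting local integrals of motion of quantum supersymmetric affine Toda theories.
\end{abstract}

\maketitle

\section{Introduction}

Classical $W$-algebras arose as the Hamiltonian structures of the hierarchies of Drinfeld and Sokolov \cite{DS}. Zamolodchikov \cite{Zam} observed that quantum versions of such Hamiltonians are the conserved charges of integrable perturbations of conformal field theories. Their existence was proved by Feigin and Frenkel \cite{FF} for principal $W$-algebras of Lie algebras. On the classical side, De Sole, Jibladze, Kac and Valeri \cite{DJKV} extended the hierarchies to almost all nilpotent elements.

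The supersymmetric (SUSY) theory began with the $N=1$ KdV hierarchy \cite{MaRa,Ma88}. Inami and Kanno \cite{IK} attached hierarchies to affine Lie superalgebras with purely odd simple roots, the algebras which also govern SUSY Toda theories \cite{EH}. Delduc and Gallot \cite{DG}, and later Carpentier and Suh \cite{CS21}, obtained hierarchies from odd elements of loop superalgebras whose square is semisimple.

Meanwhile, SUSY $W$-algebras were defined for every $\osp(1|2)$ embedding, in the quantum case \cite{MR94,MRS} and in the classical case \cite{Suh}. They are denoted by $W(\bar\g,f,k)$ and $\mathcal W(\bar\g,f)$, where $f$ is the odd nilpotent element and $k$ is the level. For principal $f$, Ragoucy, Song and Suh \cite{RSS} found generators of $\mathcal W(\bar\g,f)$ in types $\ssl$ and $\osp$ from the row determinant of a Lax matrix.

Two problems remained. The first is to construct a hierarchy on $\mathcal W(\bar\g,f)$ for arbitrary $f$. It is posed in \cite{CS24}, where the principal cases of $\gl(n+1|n)$ and $\gl(n|n)$ are treated. The second is to quantize the hierarchies. Quantum charges of low spin were computed in \cite{Ma90,MW}, and transfer matrices for the $N=1$ KdV hierarchy were studied in \cite{KZ}, but we know of no general existence theorem. The proof in \cite{FF} rests on Bernstein--Gelfand--Gelfand resolutions for quantum groups, which do not carry over directly when there are isotropic roots.

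In this paper, we solve both problems for $\g=\gl(M|N)$, $\ssl(M|N)$ with $M\neq N$, and $\osp(M|2N)$, and for every nonzero $f$. We construct commuting supersymmetric local Hamiltonians in $W(\bar\g,f,k)$, rational in $k$, whose classical limits are nonzero and come from a Lax operator. They give a commuting family with the same spins at every level. In type $\osp$, all odd spins occur (Theorem \ref{thm:osp}). In types $\gl$ and $\ssl$, all spins not divisible by $m+1$ occur, where $2m+1$ is the size of the largest Jordan block of $f$ (Theorem \ref{thm:gl}). We also construct quantum integrals of motion of SUSY affine Toda theories, among them the $N=1$ and $N=2$ sine-Gordon theories (Theorem \ref{thm:toda}). We do not claim that these commuting families are maximal.

The main tool is a differential graded vertex algebra which quantizes the gauge action of half of a loop superalgebra on Lax operators. Evaluation at the constant Lax operator receives no quantum correction and is a quasi-isomorphism. This removes all obstructions to quantization and also yields commutativity. Several ingredients have earlier sources. The passage from first cohomology classes to local functionals is that of \cite{FF}, and the splitting $f=f_1+f_2$ follows \cite{DJKV}. The use of different constraint and gauge algebras comes from \cite{GG}, and the continuous change of grading from \cite{BG,GGS}.

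In Section \ref{sec:prel}, we fix conventions and prove a comparison lemma for BRST complexes. Section \ref{sec:loop} introduces the complex of a loop superalgebra, and Section \ref{sec:ham} derives the general quantization theorem from it. Sections \ref{sec:gl}, \ref{sec:osp} and \ref{sec:toda} apply this theorem to types $\gl$ and $\ssl$, to type $\osp$, and to Toda theories.

\section{Preliminaries}\label{sec:prel}

In this section, we set up the complexes used later. We refer to \cite{HK,MRS} for SUSY vertex algebras. Lie superalgebras are defined over $\C$.

\subsection{Lie superalgebras}
A Lie superalgebra is \emph{quadratic} if it has an even nondegenerate supersymmetric invariant form $(\,|\,)$. We write $e_\alpha,e^\alpha$ for dual bases. Formulas are written as for Lie algebras and are to be read with the sign rule. Equivalently, we extend scalars to an auxiliary Grassmann algebra and let the labels $a,b,\dots$ be even. For an odd element $y$, we put $y^2=\hf[y,y]$.

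An \emph{$\osp$-pair} $(x,f)$ in $\g$ is the image of the standard elements with $[x,f]=-\hf f$ under a homomorphism $\osp(1|2)\to\g$, possibly zero. Finite-dimensional $\osp(1|2)$-modules are completely reducible. Up to parity, the irreducible ones are the modules $R_m$, $m\ge0$, with basis $v_0,\dots,v_{2m}$, where
\[
xv_i=\tfrac{m-i}2v_i,\qquad fv_i=v_{i+1},\qquad v_{2m+1}=0,\qquad v_m\text{ is even}.
\]
Each $R_m$ has an even nondegenerate supersymmetric invariant form.

\subsection{SUSY vertex algebras and local functionals}
A SUSY vertex algebra is a vertex superalgebra $V$ with an odd derivation $D$ such that $D^2=\partial$. We work over the local ring $\OO=\C[\hbar]_{(\hbar)}$, where $\hbar=1/k$. Our algebras are freely generated, and their $\lambda$-brackets are divisible by $\hbar$. They are graded by a weight, for which $D$ has weight $\hf$.

The space $V/\partial V$ of \emph{local functionals} is a Lie superalgebra with bracket
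\[
\{\tint u,\tint v\}=\hbar^{-1}\tint u_{(0)}v .
\]
We say that $\int u$ has \emph{spin} $j$ if $u$ has weight $j+1$, and that it is \emph{supersymmetric} if $\int Du=0$. For $j>0$, the latter means that $u\in DV$, so that $\int u$ is a superspace integral.

Zhu's algebra $R_V=V/V_{(-2)}V$ is the free supercommutative algebra on the generators of $V$, with all $\partial$-derivatives set to zero. The operation $\hbar^{-1}u_{(0)}v$ is a Poisson bracket on it.

For a quadratic $\g$, the SUSY affine vertex algebra $V(\bar\g)$ is generated by the \emph{currents} $\psi_a$ (odd) and $J_a=D\psi_a$, $a\in\g$, with
\begin{equation}\label{eq:aff}
\lb{\psi_a}{\psi_b}=\hbar(a|b),\quad \lb{J_a}{\psi_b}=\hbar\psi_{[a,b]},\quad \lb{J_a}{J_b}=\hbar J_{[a,b]}+\hbar\lambda(a|b).
\end{equation}
Thus $\bar a=k\psi_a$ is the usual superfield of level $k$. We put $\psi=\sum e^\alpha\otimes\psi_{e_\alpha}$ and $J=D\psi$.

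\subsection{BRST complexes}\label{sub:brst}
Let $V$ contain $V(\bar\g)$ and let $\chi\in\g$ be odd. A subalgebra $\rr\subset\g$ and an ideal $\m\subset\rr$ form an \emph{admissible pair} if
\[
(\m|\rr)=0,\qquad (\chi|[\m,\rr])=0 .
\]
The fields $\psi_y-(\chi|y)$ and $J_y$, $y\in\rr$, generate a central extension of the current algebra of $\rr\otimes\C[\theta]$, with $\theta$ odd. The corresponding ghost system is generated by \emph{ghosts}, the components of $\rr$-valued fields $c$ and $\gamma=Dc$, and by \emph{antighosts} $b_y,Db_y$. Let $Q$ be the BRST current, formed as in \cite{MR94,MRS}. The derivation $d=\hbar^{-1}Q_{(0)}$ anticommutes with $D$, and
\begin{equation}\label{eq:d}
\begin{gathered}
d\psi=-\gamma-[c,\psi],\qquad dJ=\partial c+[\gamma,\psi]-[c,J],\\
dc=-\hf[c,c],\qquad d\gamma=[\gamma,c],\qquad db_y=\psi_y-(\chi|y)+(\text{antighost}\cdot\text{ghost}).
\end{gathered}
\end{equation}

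Let $C(V;\m,\rr)$ be the subalgebra generated by $V$, all ghosts, and the antighosts with $y\in\m$. It is $d$-stable because $\m$ is an ideal. The Killing form of $\rr\otimes\C[\theta]$ is zero, so only the central extension contributes to $Q_{(0)}Q$. Hence $\int Q_{(0)}Q$ is a combination of $\int(\gamma|\gamma)$, $\int(c|\partial c)$ and $\int(\chi|[c,\gamma])$. By admissibility, these involve only ghosts which vanish on $\m$, and such ghosts are central in $C(V;\m,\rr)$. Therefore $d^2=0$ on $C(V;\m,\rr)$.

This complex depends on $\chi$ only through $(\chi|\cdot)|_\m$. For admissible pairs with $\m\subset\m'\subset\rr'\subset\rr$, restriction of the ghosts to $\rr'$ gives a morphism
\begin{equation}\label{eq:funct}
C(V;\m,\rr)\longrightarrow C(V;\m',\rr')
\end{equation}
of differential graded SUSY vertex algebras.

Let $(x,f)$ be an $\osp$-pair and let $\g(j)$ be the eigenspaces of $\ad x$. Taking $V=V(\bar\g)$, $\m=\rr=\g({>}0)$ and $\chi=f$ gives the complex $C(\bar\g,f)$ which defines the SUSY $W$-algebra.

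\begin{proposition}[\cite{MRS,Suh}]\label{prop:W}
The cohomology of $C(\bar\g,f)$ is concentrated in ghost number $0$. It is a SUSY vertex algebra $W(\bar\g,f)$, freely generated by $\dim(\g(j)\cap\ker\ad f)$ superfields of weight $\hf-j$ for each $j\le0$. Its reduction modulo $\hbar$ is the algebra $\mathcal W(\bar\g,f)$ of gauge invariant differential polynomials in the Lax operator $D+f+q$, $q\in\g({\ge}0)$.
\end{proposition}

The proof in \cite{MRS} is a spectral sequence argument whose first differential does not involve $k$. It applies to any quadratic $\g$, and over $\C[k]$ as well as over $\OO$. In particular, the weight spaces of the algebras $W(\bar\g,f,k)$ form vector bundles over the $k$-line.

\subsection{A comparison lemma}
\begin{definition}
Let $C$ be a differential graded SUSY vertex algebra, freely generated by currents, ghosts, and antighosts labelled by a space $\m$ of currents. Let $\bar C$ be its quotient by $\hbar$ and by all $D^nb_y$ and $D^n(\psi_y-(\chi|y))$, $y\in\m$. We say that $C$ is \emph{of BRST type} if the following hold.
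\begin{itemize}
\item The bracket of two currents is affine in the currents, that of a current and a ghost is linear in the ghosts, and that of a ghost and an antighost is constant. The other brackets vanish.
\item The differential has the shape \eqref{eq:d} and preserves the weight.
\item $\bar C$ is finite-dimensional in each weight and ghost number.
\end{itemize}
The weight may be a multigrading.
\end{definition}

We write $\psi=(\text{constant})+q$, so that $\bar C$ is the polynomial algebra in the components of $D^nq$ and $D^nc$. The span of these generators, with the linear part of $d$, is the \emph{linear complex} of $C$.

\begin{lemma}\label{lem:comp}
Let $C$ be of BRST type. Let $C'$ be of BRST type, or of the form $\OO\otimes\bar C'$ for a Chevalley complex $\bar C'$ which is finite-dimensional in each weight and degree. Suppose that a weight preserving chain map $\varphi:C\to C'$ induces an algebra map $\bar\varphi:\bar C\to\bar C'$ which is linear on generators. If $\bar\varphi$ is a quasi-isomorphism of linear complexes, then $\bar\varphi$ and $\varphi$ are quasi-isomorphisms.
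\end{lemma}

\begin{proof}
The filtrations of $\bar C$ and $\bar C'$ by polynomial degree are finite in each weight and ghost number. The associated graded complexes are the symmetric algebras of the linear complexes. Hence $\bar\varphi$ is a quasi-isomorphism.

Let $F_pC$ be spanned by the ordered monomials with at most $p$ factors which are derivatives of currents or antighosts. This filtration is $d$-stable, bounded below and exhaustive, and $\operatorname{gr}C$ is supercommutative. In a fixed ghost number, $\operatorname{gr}_pC$ has a finite filtration by the number of ghost factors. The leading part of $d$ for it is the Koszul differential $D^nb_y\mapsto\pm D^n\psi_y$, whose cohomology is $\OO\otimes\bar C$ as a graded module. It follows that $H(C)$ is finitely generated over $\OO$ in each weight and degree. The same filtrations show that $C/\hbar C\to\bar C$ is a quasi-isomorphism.

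Thus the cone of $\varphi$ is a complex of free $\OO$-modules which is acyclic modulo $\hbar$. So $\hbar$ acts bijectively on its cohomology. This cohomology is finitely generated in each weight and degree, and vanishes by Nakayama's lemma.
\end{proof}

\section{The BRST complex of a loop superalgebra}\label{sec:loop}

In this section, we quantize the gauge action of half of a loop superalgebra and compute the cohomology of the resulting complex.

\subsection{Cyclic elements}\label{sub:data}
Let $\LL=\bigoplus_{n\in\Z}\LL_n$ be a graded quadratic Lie superalgebra with $\dim\LL_n<\infty$, whose form pairs $\LL_n$ with $\LL_{-n}$. Fix an $\osp$-pair $(x_1,f_1)$ in $\LL_0$ and a nonzero odd $E\in\LL_1$ with $[x_1,E]=rE$. Define a second grading $\LL=\bigoplus_{j\in\frac12\Z}\LL(j)$ by the eigenvalues of $\ad x_1-(r+\hf)n$. Put
\[
\Lambda=f_1+E\in\LL(-\hf),\qquad \kk=\ker\ad\Lambda^2 .
\]
We assume:
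\begin{itemize}
\item[(L1)] each $\LL(j)$ is finite-dimensional, and $\LL_{>0}\subset\LL({<}0)$;
\item[(L2)] $\LL=\kk\oplus\operatorname{im}\ad\Lambda^2$.
\end{itemize}
By (L1) and duality, $\LL_{<0}\subset\LL({>}0)$ and $\LL(0)\subset\LL_0$. By (L2), the image of $\ad\Lambda^2$ is $\kk^\perp$, and $\ad\Lambda$ is bijective on it. On $\kk$ we have $(\ad\Lambda)^2=0$. Set
\begin{gather*}
\h=\LL(0)\cap\ker\ad\Lambda,\qquad \ii=[\Lambda,\kk(\hf)],\qquad \n=\LL_0\cap\LL({>}0),\\
\m=\ii\oplus\n,\qquad \rr=\h\oplus\n,\qquad \s=\h\oplus\kk({>}0).
\end{gather*}
The subalgebra $\s$ is stable under $\ad\Lambda$.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item The space $\ii$ is the orthogonal of $\h$ in $\kk(0)$, and it is the radical of the form on $\h$.
\item The pair $(\m,\rr)$ is admissible for $\chi=f_1$, and $[\rr,E]=0$.
\item We have $\kk\cap\n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
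The form is nondegenerate on $\kk$. So $y\in\kk(0)$ is orthogonal to $\ii$ if and only if $[\Lambda,y]=0$. Together with $\ii\subset\h$, this gives (1). Elements of $\h$ commute with $f_1$ and $E$ separately, and $[\n,E]\subset\LL_1\cap\LL({\ge}0)=0$. Now (2) follows from (1) and the grading. An element of $\kk\cap\n$ commutes with $f_1^2$, and $\ad f_1^2$ is injective on $\n$ by $\ssl_2$ theory. This gives (3).
\end{proof}

\subsection{The differential}
Let $V_\LL$ be the SUSY vertex algebra generated by currents $\psi_a$, $J_a=D\psi_a$ for $a\in\LL_{\ge0}$ and ghosts $c_b$ (odd), $\gamma_b=Dc_b$ for $b\in\LL_{>0}$. The nonzero brackets are \eqref{eq:aff} and
\[
\lb{J_a}{c_b}=\lb{\psi_a}{\gamma_b}=\hbar c_{[a,b]},\qquad \lb{J_a}{\gamma_b}=\hbar\gamma_{[a,b]} .
\]
Note that the currents act on these ghosts, and that there are no antighosts. We extend the notation by
\[
\psi_a=(E|a),\ J_a=0\quad(a\in\LL_{<0}),\qquad c_b=\gamma_b=0\quad(b\in\LL_{\le0}).
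\]
Then $\psi$ takes values in $E+\LL_{\le0}$, and $c=\sum e^\alpha\otimes c_{e_\alpha}$ takes values in $\LL_{<0}$.

\begin{proposition}\label{prop:d}
There is an odd derivation $d_+$ of $V_\LL$, anticommuting with $D$, such that $d_+\psi=-\gamma-[c,\psi]$ and $d_+c=-\hf[c,c]$. It satisfies $d_+^2=0$.
\end{proposition}

\begin{proof}
Let $a_>$, $a_0$, $a_\ge$ be the components of $a$ in $\LL_{>0}$, $\LL_0$, $\LL_{\geq0}$. Consider the tensors
\[
t(a)=a'\otimes a''=\sum_\alpha e_\alpha\otimes[e^\alpha,a],\qquad T(a,b)=\sum_\alpha[a,e_\alpha]\otimes[e^\alpha,b],
\]
which are finite in each bidegree. The tensor $t(a)$ is skew, and the flip of $T(a,b)$ is $T(b,a)$. Moreover,
\begin{equation}\label{eq:T}
T(a,b)-T(b,a)=t([a,b]),\qquad T(a,b)=[a,b'_>]\otimes b''-a'\otimes[b,a''_\ge].
\end{equation}
The first identity follows from the invariance of $\sum e_\alpha\otimes e^\alpha$ and the Jacobi identity. The second splits the sum into $e_\alpha\in\LL_{>0}$ and $e_\alpha\in\LL_{\le0}$.

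On generators, $d_+$ is given by the finite sums
\[
d_+\psi_a=c_{a'}\psi_{a''}-\gamma_a,\quad d_+J_a={:}c_{a'}J_{a''}{:}-{:}\gamma_{a'}\psi_{a''}{:}+\partial c_a,\quad d_+c_a=\hf c_{a'}c_{a''},
\]
and $d_+\gamma_a=-Dd_+c_a$. It extends to a derivation if
\[
d_+\lb uv=\lb{d_+u}v+(-1)^{p(u)}\lb u{d_+v}
\]
for all generators $u,v$. Applying $D$ shows that this identity for $(u,v)$ and $(Du,v)$ implies it for $(u,Dv)$. Using also skewsymmetry, we are left with six pairs. For $(\psi,c)$, $(c,c)$ and $(\gamma,c)$, every term vanishes. In the other three cases, the integral term of the Wick formula vanishes, since $c$ commutes with $\psi$, $c$ and $\gamma$. We write $c\psi(y\otimes w)=c_y\psi_w$ and $cc(y\otimes w)=c_yc_w$.

For $(\psi_a,\psi_b)$, we find
\[
\lb{\psi_a}{d_+\psi_b}=-\hbar\big(c_{[b_>,a_0]}+c_{[a,b_>]}\big)=-\hbar c_{[a_>,b_>]}=\lb{d_+\psi_a}{\psi_b},
\]
as required. For $(J_a,\psi_b)$, we find
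\begin{align*}
\lb{J_a}{d_+\psi_b}&=\hbar\,c\psi\big([a,b'_>]\otimes b''+b'\otimes[a,b''_\ge]\big)-\hbar\gamma_{[a,b_>]},\\
\lb{d_+J_a}{\psi_b}&=-\hbar\,c\psi\big([b,a'_>]\otimes a''+a'\otimes[b,a''_\ge]\big)-\hbar\gamma_{[a_>,b_0]}.
\end{align*}
By \eqref{eq:T}, the sum is $\hbar\, d_+\psi_{[a,b]}$. For $(J_a,c_b)$, we find
\begin{align*}
\lb{J_a}{d_+c_b}+\lb{d_+J_a}{c_b}&=\hbar\,cc\big([a,b'_>]\otimes b''-a'\otimes[b,a''_\ge]\big)\\
&=\hbar\,cc(T(a,b))=\tfrac\hbar2\,cc(t([a,b]))=\hbar\,d_+c_{[a,b]} .
\end{align*}

Finally, $d_+^2$ is a derivation commuting with $D$. The Jacobi identity gives $d_+^2c=0$ and
\[
d_+^2\psi=-[\gamma,c]+\hf[[c,c],\psi]-[c,\gamma]-[c,[c,\psi]]=0 .
\]
No ordering corrections occur here, again because $c$ commutes with $\psi$, $c$ and $\gamma$.
\end{proof}

For $y\in\rr$ we have $d_+\psi_y=\pm c_{[y,E]}=0$. Extend $d_+$ by zero on the ghost system of $\rr$. Then $d_+Q=0$, so $d_+$ anticommutes with the BRST differential. We define
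\[
C_\LL=C(V_\LL;\m,\rr),\qquad d=\hbar^{-1}Q_{(0)}+d_+ .
\]
From now on, $c$ denotes the sum of the two ghost fields. The formulas \eqref{eq:d} then hold in $C_\LL$, with $\chi=f_1$. In $\bar C_\LL$ we write $\psi=\Lambda+q$. By Lemma \ref{lem:lin}(1), the fields $c$ and $q$ take values in
\begin{equation}\label{eq:GQ}
\GG=\rr\oplus\LL_{<0}=\s\oplus\kk^\perp({>}0),\qquad \QQ=\m^\perp\cap\LL_{\le0}=\s\oplus\kk^\perp({\ge}0),
\end{equation}
respectively. We give the components of $c$ and $\psi$ along $\LL(i)$ the weights $i$ and $i+\hf$, and we give $b_y$ the weight of $\psi_y$. Then $C_\LL$ is of BRST type.

\subsection{Cohomology}
Let $C^\bullet(\s)$ be the Chevalley complex on the graded dual of $\s$. It is generated by the components of an $\s$-valued element $\vartheta$ with $d\vartheta=-\hf[\vartheta,\vartheta]$. Let $\ev$ be the composition of $C_\LL\to R_{C_\LL}$ with the algebra map to $\OO\otimes C^\bullet(\s)$ which kills the antighosts and sends
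\[
\psi\mapsto\Lambda,\qquad J\mapsto0,\qquad c\mapsto\vartheta,\qquad \gamma\mapsto-[\Lambda,\vartheta].
\]
It preserves the weight, and $\ev\circ\,\partial=0$.

\begin{theorem}\label{thm:ev}
The map $\ev:C_\LL\to\OO\otimes C^\bullet(\s)$ is a quasi-isomorphism, and so is its reduction $\bar C_\LL\to C^\bullet(\s)$.
\end{theorem}

\begin{proof}
The differential on $R_{C_\LL}$ is given by \eqref{eq:d} with $\partial c=0$, and does not involve $\hbar$. Substitution shows that $\ev$ kills $d\psi$ and the differentials of the antighosts. It sends $dJ$ to $[\Lambda^2,\vartheta]=0$, and $dc$ to $d\vartheta$. It sends $d\gamma$ to $-[[\Lambda,\vartheta],\vartheta]=d(-[\Lambda,\vartheta])$. So $\ev$ is a chain map.

The linear complex of $C_\LL$ has the differential
\[
D^nq\longmapsto\pm D^{n+1}c\pm[\Lambda,D^nc],
\]
and it splits according to \eqref{eq:GQ}. In each weight, $n$ is bounded. On the $\kk^\perp$-part, $\ad\Lambda:\kk^\perp({>}0)\to\kk^\perp({\ge}0)$ is bijective. The differential is triangular with this diagonal, so this part is acyclic. On the $\s$-part, we regard $D^nq\mapsto\pm D^{n+1}c$ as the diagonal. The differential is then injective, and the components of $c$ along $\s$ form a basis of its cokernel. They are mapped to the generators of $C^\bullet(\s)$. Hence Lemma \ref{lem:comp} applies.
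\end{proof}

\section{Quantum Hamiltonians}\label{sec:ham}

In this section, we construct commuting functionals in $C_\LL$ and move them to a SUSY $W$-algebra. They are labelled by the space $\z$ of even elements of $\kk({<}0)$ which are central in $\kk$. Since $\Lambda\in\kk$, we have $[\Lambda,\z]=0$.

\subsection{Classical Hamiltonians}
We recall the construction of \cite{DS,DG}. For an odd $\LL$-valued field $q$, there are unique formal series $U\in\kk^\perp$ and $h\in\kk$ in $q,Dq,\dots$, without constant term, such that
\begin{equation}\label{eq:ab}
e^{\ad U}(D+\Lambda+q)=D+\Lambda+h .
\end{equation}
Indeed, \eqref{eq:ab} reads $h+[\Lambda,U]=q-DU+\cdots$, and is solved by induction on the number of fields plus the number of derivatives. For $a\in\z(-j)$, the \emph{Drinfeld--Sokolov density}
\[
h_a(q)=(a|h)=(a|q)+\text{higher terms}
\]
has weight $j+\hf$. It is a polynomial for $q\in\QQ$.

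Varying \eqref{eq:ab} gives $\delta h=e^{\ad U}\delta q+[Z,D+\Lambda+h]$ for some $Z$. Since $a$ commutes with $\Lambda+h$, we get
\begin{equation}\label{eq:var}
\delta h_a\equiv(e^{-\ad U}a\,|\,\delta q)\pmod{\operatorname{im}D},\qquad [D+\Lambda+q,\,e^{-\ad U}a]=0 .
\end{equation}
Hence $h_a$ is invariant modulo $\operatorname{im}D$ under the gauge variations $\delta q=-[c,D+\Lambda+q]$.

\subsection{Hamiltonians of $C_\LL$}
Let $j>0$. The map $\partial$ is injective in weight $j$. By Theorem \ref{thm:ev}, it acts by zero on $H(C_\LL)$, and $H^0(C_\LL)=\OO$. The long exact sequence therefore gives an isomorphism
\begin{equation}\label{eq:desc}
H^0(C_\LL/\partial C_\LL)_{\text{spin }j}\ \xrightarrow{\ \sim\ }\ \OO\otimes H^1(\s)_{\text{weight }j},\qquad \tint I\mapsto\ev\xi,
\end{equation}
where $dI=\partial\xi$. The same holds for $\bar C_\LL$ over $\C$.

For $a\in\z(-j)$, the cochain $(a|\vartheta)$ is closed. So we can choose $I_a$ and $\xi_a$ with
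\[
dI_a=\partial\xi_a,\qquad \ev\xi_a=(a|\vartheta).
\]
The class of $\int I_a$ is unique and depends linearly on $a$.

\begin{lemma}\label{lem:der}
Let $Y$ be a derivation of $C_\LL$ of ghost number $0$ and positive weight, which supercommutes with $d$. Then $u=\ev(Yc)$ takes values in $\s$, and $\ev(Y\xi_a)=(a|u)$.
\end{lemma}

\begin{proof}
Multiplying by an odd scalar if necessary, we may assume that $Y$ is even. The map $\eta=\ev\circ\,Y$ factors through $R_{C_\LL}$, commutes with $d$, and satisfies
\[
\eta(vw)=\eta(v)\ev(w)+\ev(v)\eta(w).
\]
It kills the antighosts, because the target has no negative degrees. It kills the currents of nonnegative weight, because $C^0(\s)$ has weight $0$. The remaining currents are labelled by $\n\subset\m$. Applying $\eta$ to $db_y$ and $dDb_y$ shows that it kills them too.

Now apply $\eta$ to $d\psi$ and $dJ$ in \eqref{eq:d}. We get $\eta(\gamma)=-[\Lambda,u]$ and $[\Lambda,\eta(\gamma)]=0$. So $u$ takes values in $\GG\cap\kk=\s$.

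In $R_{C_\LL}$, write $\xi_a=\ell(c,\gamma)+\xi'$ with $\ell$ linear, where each monomial of $\xi'$ contains an antighost or a component of $\psi-\Lambda$ or $J$. Both $\ev$ and $\eta$ kill $\xi'$. The condition on $\ev\xi_a$ says that $\ell(y,-[\Lambda,y])=(a|y)$ for $\s$-valued $y$. Hence $\eta(\xi_a)=\ell(u,-[\Lambda,u])=(a|u)$.
\end{proof}

\begin{proposition}\label{prop:ham}
The classes $\int I_a\in H^0(C_\LL/\partial C_\LL)$, $a\in\z$, are supersymmetric and commute with each other. The image of $\int I_a$ in $\bar C_\LL/\partial\bar C_\LL$ is $\int Dh_a$.
\end{proposition}

\begin{proof}
Let $a\in\z(-i)$. For $Y$ as in Lemma \ref{lem:der}, we have $dYI_a=\pm\partial Y\xi_a$. By \eqref{eq:desc}, the class of $\int YI_a$ vanishes as soon as $(a|u)=0$. For $Y=D$ we have $u=\pm[\Lambda,\vartheta]$, and $(a|u)=0$ because $[\Lambda,a]=0$. This proves supersymmetry.

Next let $I=I_{\tilde a}$ with $\tilde a\in\z(-j)$, and let $Y=\hbar^{-1}I_{(0)}$. This derivation has weight $j$, and it commutes with $d$ because $dI$ is a total derivative. Expand $I$ in $R_{C_\LL}$ around $\psi=\Lambda$. Its linear part is $J_v+\psi_w$, with $v\in\OO\otimes\LL(-j)$ and $w\in\OO\otimes\LL(-j-\hf)$. Since $dI$ vanishes in $R_{C_\LL}$, so does its linear part:
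\[
(v|[\gamma,\Lambda])-(w|\gamma+[\Lambda,c])=0 .
\]
Here $c$ and $\gamma$ are independent $\GG$-valued variables. Take $c$ in $\LL(j+1)$ and $\gamma=-[\Lambda,c]$. We get $(v|[\Lambda^2,\LL(j+1)])=0$, that is, $v\in\OO\otimes\kk$.

For $e\in\LL_{>0}$, the only generators having a nonzero bracket with $c_e$ are the $J$'s. The Leibniz rule in $R_{C_\LL}$ gives
\[
(u|e)=\ev(Yc_e)=\ev(c_{[v,e]})=([\vartheta,v]|e).
\]
So $u-[\vartheta,v]$ is $\kk$-valued and has no component in $\LL_{<0}$. Its component in $\LL(i)$ therefore lies in $\kk\cap\n$, which is zero by Lemma \ref{lem:lin}(3). Since $a$ is central in $\kk$, we conclude that
\[
(a|u)=(a|[\vartheta,v])=([v,a]|\vartheta)=0 .
\]
This proves commutativity.

Finally, gauge invariance gives $dh_a=-D\zeta$ in $\bar C_\LL$ for some $\zeta$. Comparing linear terms, we see that $\zeta=(a|c)$ modulo terms containing $q$ or its derivatives. Thus $dDh_a=\partial\zeta$ and $\ev\zeta=(a|\vartheta)$. The last assertion follows from \eqref{eq:desc} for $\bar C_\LL$.
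\end{proof}

\subsection{Hamiltonians of SUSY $W$-algebras}\label{sub:W}
Let $\g$ be an ideal of $\LL_0$ on which the form is nondegenerate, so that $\LL_0=\g\oplus\g^\perp$. Suppose that $\g$ contains the $\osp(1|2)$ of $(x_1,f_1)$ and a second one commuting with it, with $\osp$-pair $(x_2,f_2)$. Put $x=x_1+x_2$ and $f=f_1+f_2$. Let $\mathfrak l$ be the centralizer in $\g$ of the first $\osp(1|2)$, and let $\mathfrak l_+\subset\mathfrak l$ be the sum of the positive eigenspaces of $\ad x_2$. We assume:
\begin{itemize}
\item[(W1)] $\LL_0=\g\oplus\ii$ as vector spaces;
\item[(W2)] $x_2\in\h$ and $\mathfrak l_+\subset\h$;
\item[(W3)] for $p>0$, the eigenvalues of $\ad x_2$ are at most $p/2$ on the isotypic component of $\g$ of type $R_p$ (up to parity) for the first $\osp(1|2)$.
\end{itemize}
For $q\in\g$, let $\hat q$ be the unique element of $q+\g^\perp$ orthogonal to $\ii$. The action of $x_2$ gives an additional grading on our complexes, called the \emph{charge}. Since $[x_2,\z]=0$, we may take $I_a$ of charge $0$.

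For $0\le t\le1$, let $\deg_t$ be the grading of $\g$ by $\ad(x_1+tx_2)$, and put
\[
\m_t=\g(\deg_t\ge\hf),\qquad \rr_t=\mathfrak l_++\g(\deg_t>0),\qquad \QQ_t=\g(\deg_t>-\hf).
\]
The pair $(\m_t,\rr_t)$ is admissible for $\chi=f_1$. For $t<1$, let $C_t=C(V(\bar\g);\m_t,\rr_t)$ with this $\chi$. In $\bar C_t$ we have $\psi=f_1+q$ with $q\in\QQ_t$. For the combination of weight and charge determined by $\deg_t$, the components of $q$ are positive and those of $c$ are nonnegative. So $C_t$, graded by weight and charge, is of BRST type. We also put $C_1=C(\bar\g,f)$.

\begin{lemma}\label{lem:zig}
For $s\ne t$ sufficiently close to $t$, there is a morphism $C_s\to C_t$. If $s>t$, it is a quasi-isomorphism, and so is $\bar C_s\to\bar C_t$.
\end{lemma}

\begin{proof}
We have $\m_s\subset\m_t\subset\rr_t\subset\rr_s$, so \eqref{eq:funct} applies. When $t=1$, we also use that $(f_2|\m_s)=0$ for $s<1$, which allows us to replace $f_1$ by $f$ in $C_s$.

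Let $s>t$, so that $t<1$. The linear complex of $C_t$ is dual to the operator $D+\ad f_1$ from $\rr_t$-valued jets to $\QQ_t$-valued jets. Since $\rr_s\subset\QQ_t$, Lemma \ref{lem:comp} reduces the claim to the bijectivity of
\[
\ad f_1:\rr_s/\rr_t\longrightarrow\QQ_s/\QQ_t .
\]
The source is the part of $\g$ where $\deg_t=0$ and $\ad x_2>0$, taken modulo $\mathfrak l_+$. The target is the part where $\deg_t=-\hf$ and $\ad x_2>0$. The component $\mathfrak l$ contributes to neither.

Consider a copy of $R_p$, $p>0$, on which $\ad x_2$ acts by $\nu>0$. The source and the target are its $x_1$-eigenspaces with eigenvalues $-t\nu$ and $-t\nu-\hf$. By (W3), we have $-p/2<-t\nu\le0$. If $t\nu\notin\hf\Z$, both spaces vanish. Otherwise both are one-dimensional, and $f_1$ maps the first onto the second.
\end{proof}

For a local functional $H$ of $W(\bar\g,f)$, we write $H^{\rm cl}$ for its reduction modulo $\hbar$. It is a functional of $q\in\g(\deg_1\ge0)$. Let $\g^0$ be the centralizer of $x_1$ and $x_2$ in $\g$, and let $\LL^{x_2}$ be the centralizer of $x_2$ in $\LL$.

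\begin{theorem}\label{thm:main}
Assume \textup{(L1), (L2)} and \textup{(W1)--(W3)}. There is a linear map $a\mapsto H_a$ from $\z$ to $W(\bar\g,f)/\partial W(\bar\g,f)$ with the following properties.
\begin{enumerate}
\item The $H_a$ are supersymmetric and commute with each other. If $a\in\z(-j)$, then $H_a$ has spin $j$.
\item For $q\in\g^0$ we have $H_a^{\rm cl}=\int Dh_a(\hat q)$. If $r$ is the largest eigenvalue of $\ad x$ on $\LL_1$, then for all $q$,
\[
H_a^{\rm cl}=\tint Dh_a\big(f_2+q+\alpha(q)\big),
\]
where $\alpha$ is a linear map with values in $\g^\perp$. That is, the $H_a^{\rm cl}$ are the Drinfeld--Sokolov Hamiltonians of the Lax operator $D+f+E+q+\alpha(q)$.
\item If $a\in\z(-j)$ is not central in $\LL^{x_2}$, then $H_a^{\rm cl}\ne0$.
\item For every $k\in\C$, the span of the $H_a$ specializes to a commutative space of supersymmetric local functionals of $W(\bar\g,f,k)$, with the same dimension in each spin.
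\end{enumerate}
\end{theorem}

\begin{proof}
(1) The generators of $C_\LL$ labelled by $\LL_{>0}$ generate a $d$-stable ideal, with quotient $C'=C(V(\bar\LL_0);\m,\rr)$. Let $C''\subset C'$ be generated by the currents of $\g$, all ghosts, and the antighosts of $\n$. It is a subcomplex of BRST type. By (W1), we have $\g/\n\cong\LL_0/\m$, so $\bar C''\to\bar C'$ is an isomorphism. Hence $C''\to C'$ is a quasi-isomorphism by Lemma \ref{lem:comp}. By (W2), we have $\rr_0\subset\rr$, and restriction of ghosts gives a morphism $C''\to C_0$.

The pair $(\m_t,\rr_t)$ is locally constant outside a finite set $0=t_0<\dots<t_l=1$. Choose $s_i\in(t_{i-1},t_i)$. Lemma \ref{lem:zig} gives a chain
\begin{equation}\label{eq:chain}
C_\LL\to C'\leftarrow C''\to C_0\leftarrow C_{s_1}\to C_{t_1}\leftarrow\cdots\leftarrow C_{s_l}\to C_1,
\end{equation}
in which all arrows pointing left are quasi-isomorphisms. By the five lemma, these induce isomorphisms on $H^0(C/\partial C)$ in positive spin. All arrows preserve $D$ and the bracket. By Proposition \ref{prop:W}, the space $H^0(C_1/\partial C_1)$ equals $W(\bar\g,f)/\partial W(\bar\g,f)$ in positive spin. We define $H_a$ by transporting $\int I_a$ along \eqref{eq:chain}. The last arrow preserves the weight of elements of charge $0$. So (1) follows from Proposition \ref{prop:ham}.

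(2) On the reduced complexes, the arrows of \eqref{eq:chain} restrict functionals of $q$. The last arrow restricts them to $f_2+\g(\deg_1\geq 0)$. In $\bar C_0$, our functional is $\int Dh_a(\hat q)$. Every $\QQ_t$ contains $\g^0$, so the restriction to $\g^0$ does not change up to $\bar C_{s_l}$. On $\C f_2\oplus\g^0$, a functional of charge $0$ does not involve the coordinate along $f_2$. This proves the first assertion.

For the second, note that $r$ is the largest eigenvalue of $\ad(x_1+tx_2)$ on $\LL_1$ for $t=0$ and $t=1$, hence for all $t\in[0,1]$. Therefore $[\rr_t,E]=0$. The components of $\hat q-q$ are cocycles of $\bar C_0$ of weight $\hf$ and charge $0$. Transporting them along \eqref{eq:chain} gives $\alpha_t\in\g^\perp\otimes H^0(\bar C_t)$. For $t<1$, the series $h_a(q+\alpha_t)$ is homogeneous, hence a polynomial on $\QQ_t$. By \eqref{eq:var}, the functional $\int Dh_a(q+\alpha_t)$ is a cocycle. These cocycles are compatible with restriction, so they are the transported ones. Finally, $\alpha=\alpha_1$ has weight $\hf$, so it is linear in $q$.

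(3) Suppose that $H_a^{\rm cl}=0$, and let $P=\kk^\perp(0)\cap\LL^{x_2}$. Every element of $P$ has the form $\hat q$ with $q\in\g^0$. By (2), the restriction of $h_a$ to $P$ lies in $\operatorname{im}D$. So \eqref{eq:var} shows that $e^{-\ad U}a$ is orthogonal to $P$ for $P$-valued $q$.

The linear part of $U$ is $\sum_{n\ge0}\pm(\ad\Lambda)^{-n-1}D^nq$. The term with $n=2j-1$ gives
\[
\big([a,(\ad\Lambda)^{-2j}P]\,\big|\,P\big)=0 .
\]
The left entry lies in $P$, and the form is nondegenerate on $P$. Since $\ad a$ commutes with $\ad\Lambda$, it kills $(\ad\Lambda)^nP$ for all $n\in\Z$. These spaces span $\kk^\perp\cap\LL^{x_2}$. As $[a,\kk]=0$, the element $a$ is central in $\LL^{x_2}$.

(4) By Proposition \ref{prop:W}, the local functionals of spin $j$ form a vector bundle over the $k$-line. The $H_a$ span a subspace of its fibre over $\C(k)$, which extends uniquely to a subbundle. Commutativity and supersymmetry are closed conditions, so they hold in every fibre.
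\end{proof}

\section{Hamiltonians of $W(\overline{\gl}(M|N),f)$ and $W(\overline{\ssl}(M|N),f)$}\label{sec:gl}

In this section, we find a loop superalgebra for every nonzero $\osp$-pair $(x,f)$ in type $\gl$. We close a largest Jordan block of $f$ into a cycle by adding a vector, as is done for principal $f$ in \cite{IK}.

\subsection{Closing a Jordan block}\label{sub:close}
We describe the construction so that it also applies to type $\osp$. Write $\g(X)$ for $\gl(X)$ or $\osp(X)$, with the supertrace form. In type $\osp$, all direct sums of superspaces are orthogonal.

Let $\g=\g(X)$, and let $m\geq1$ be maximal such that $R_m$ occurs in $X$, up to parity. Choose a decomposition $X=X_1\oplus X_2$ of $\osp(1|2)$-modules, where $X_1=R_m\otimes K$ and $K\ne0$ is purely even or purely odd. The actions on $X_1$ and $X_2$ define commuting $\osp$-pairs $(x_1,f_1)$ and $(x_2,f_2)$. The operator $\ad x_2$ vanishes on $\g(X_1)$, and its eigenvalues on $X_1\otimes X_2$ are at most $m/2$. Thus (W3) holds, and $\mathfrak l_+\subset\g(X_2)$.

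Let $X_0$ be a copy of $v_0\otimes K$ with the opposite parity. In type $\osp$, suppose that $X_0$ is equipped with a nondegenerate supersymmetric form. Let $\sigma$ be the involution of $\tilde\g=\g(X\oplus X_0)$ given by conjugation with $\mathrm{id}_X-\mathrm{id}_{X_0}$, and put
\begin{equation}\label{eq:twist}
\LL_n=z^n\{y\in\tilde\g\mid\sigma y=(-1)^ny\},\qquad\text{so that }\LL_0=\g\oplus\g(X_0).
\end{equation}
Choose an odd $E\in\LL_1$ which maps $X_0$ isomorphically onto $v_0\otimes K$, maps $v_{2m}\otimes K$ isomorphically onto $X_0$, and kills $X_2$ and the other $v_i\otimes K$. In type $\osp$, the second map is determined by the first. Then $r=m/2$, and this is the largest eigenvalue of $\ad x$ on $\LL_1$. Let $A$ be the restriction of $\Lambda^{2m+2}|_{z=1}$ to $X_0$. It is invertible.

\begin{lemma}\label{lem:close}
Suppose that $A$ is semisimple and commutes with $\g(X_0)$. Then \textup{(L1), (L2)} and \textup{(W1)--(W3)} hold.
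\end{lemma}

\begin{proof}
The eigenvalues of $\ad x_1$ on $\LL_n$ are at most $m/2$ for odd $n$ and at most $m$ for even $n$. This gives (L1).

At $z=1$, the matrix $\Lambda$ vanishes on $X_2$ and permutes cyclically the $2m+2$ layers $X_0,v_0\otimes K,\dots,v_{2m}\otimes K$. Since $A$ is invertible and semisimple, this matrix is semisimple. Evaluation at $z=1$ identifies the spaces $\LL(j)$ with the components of a cyclic grading of $\tilde\g$. The kernel and the image of $\ad\Lambda^2|_{z=1}$ are graded and complementary. This gives (L2).

An element of $\h$ preserves $X_2=\ker\Lambda$ and each layer. On the sum of the layers, it is determined by its restriction to $X_0$. This restriction can be any element of $\g(X_0)$, because $\g(X_0)$ commutes with $A$. In type $\osp$, the extension is again skew-adjoint, by its uniqueness. So $\h=\g(X_2)\oplus\h'$, where $\h'$ projects isomorphically onto $\g(X_0)$. The layers have alternating parities and their number is even, so the supertrace form vanishes on $\h'$. It is nondegenerate on $\g(X_2)$. By Lemma \ref{lem:lin}(1), we get $\ii=\h'$. Now (W1) and (W2) follow.
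\end{proof}

The matrix power
\begin{equation}\label{eq:aj}
a_j=\Lambda^{2j}
\end{equation}
belongs to $\LL$ for all $j\ge1$ in type $\gl$, and for odd $j$ in type $\osp$. It commutes with $\kk$, so it lies in $\z(-j)$. We write $H_j=H_{a_j}$.

\subsection{The Hamiltonians}
\begin{theorem}\label{thm:gl}
Let $\g=\gl(M|N)$, or $\g=\ssl(M|N)$ with $M\ne N$. Let $(x,f)$ be any nonzero $\osp$-pair, and let $2m+1$ be the size of the largest Jordan block of $f$. Then $W(\bar\g,f)$ has commuting supersymmetric local functionals $H_j$ of all spins
\[
j\ge1,\qquad j\not\equiv0\pmod{m+1}.
\]
Their classical limits are nonzero, and are the Drinfeld--Sokolov Hamiltonians described in Theorem \ref{thm:main}\textup{(2)}. For every $k\in\C$, the algebra $W(\bar\g,f,k)$ has a commuting family of nonzero supersymmetric local functionals with these spins.
\end{theorem}

\begin{proof}
Let $\g=\gl(X)$ and take $\dim K=1$. Then $A$ is a scalar, so Lemma \ref{lem:close} applies. The algebra $\LL^{x_2}$ contains the twisted loop algebra of $\gl(X_1\oplus X_0)$. If $m+1$ does not divide $j$, then $a_j$ moves the layers, so it is not central there. Theorem \ref{thm:main} gives the result.

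For $\ssl(X)$, note that the identity matrix lies in $\h$. We may therefore replace each $\rr_t$ in \eqref{eq:chain} by $\rr_t\oplus\C\,\mathrm{id}_X$, which does not affect Lemma \ref{lem:zig}. Since $M\ne N$, the chain now ends in $C(\overline{\ssl}(X),f)\otimes B$. Here $B$ is generated by one current $\psi$ and one ghost $c$, with $d\psi=-Dc$. We have $H(B)=\OO\oplus\OO c$, and $\partial$ acts on it by zero. Thus the cohomology of the last complex is $W\oplus Wc$, where $W=W(\overline{\ssl}(X),f)$. As $\partial$ is injective on $W$ in positive weight, the classes of local functionals of ghost number $0$ and positive spin are those of $W$. The same holds modulo $\hbar$, and the rest of the proof is unchanged.
\end{proof}

\section{Hamiltonians of $W(\overline{\osp}(M|2N),f)$}\label{sec:osp}

In this section, let $\g=\osp(X)$ and let $(x,f)$ be a nonzero $\osp$-pair. We have an orthogonal decomposition $X=\bigoplus_{p\le m}R_p\otimes K_p$, where each $K_p$ has an even nondegenerate supersymmetric form and $K_m\neq0$. Choose a nondegenerate subspace $K\subset K_m$ as follows.
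\begin{itemize}
\item[(a)] If $K_m$ has a nonzero odd part, take $K=\C^{0|2}$.
\item[(b)] If $K_m$ is even and $m$ is odd, take $K=\C^{1|0}$.
\item[(c)] If $K_m$ is even and $m$ is even, take $K=\C^{1|0}$.
\end{itemize}
Put $X_1=R_m\otimes K$ and $X_2=X_1^\perp$. In cases (a) and (b), we use the algebra \eqref{eq:twist}. In case (c), the space $X_0$ would be an odd line, which has no suitable form. There we take instead
\[
\LL=\g[z,z^{-1}],\qquad Ev_{2m-1}=zv_0,\qquad Ev_{2m}=zv_1,
\]
with $E$ vanishing on $X_2$ and on the other $v_i$.

\begin{lemma}\label{lem:osp}
In all three cases, \textup{(L1), (L2)} and \textup{(W1)--(W3)} hold.
\end{lemma}

\begin{proof}
In case (b), we have $X_0=\C^{1|0}$, and Lemma \ref{lem:close} applies.

In case (a), recall that $A$ is a restriction of $(\Lambda^2)^{m+1}$ and that $\Lambda^2$ is skew-adjoint. If $m$ is even, then $X_0=\C^{2|0}$ and $A\in\mathfrak{so}_2$. If $m$ is odd, then $X_0=\C^{0|2}$ and $A$ is self-adjoint on a symplectic plane, hence scalar. In both situations Lemma \ref{lem:close} applies.

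In case (c), the invariance of the form under $f$ gives $\langle v_{2m},v_0\rangle=\langle v_{2m-1},v_1\rangle$, which shows that $E\in z\g$. Here $r=m-\hf$. Since $v_0$ is even, $r$ is the largest eigenvalue of $\ad x_1$ on $\g$, and (L1) holds. At $z=1$, the characteristic polynomial of $\Lambda$ on $X_1$ is $\tau(\tau^{2m}-2)$. Its roots are distinct, so (L2) follows as in Lemma \ref{lem:close}. The centralizer of the first $\osp(1|2)$ is $\osp(X_2)$, and it commutes with $E$. Hence $\h=\osp(X_2)$ and $\ii=0$, which gives (W1) and (W2). Condition (W3) was checked in Section \ref{sub:close}.
\end{proof}

\begin{theorem}\label{thm:osp}
Let $\g=\osp(M|2N)$ and let $(x,f)$ be any nonzero $\osp$-pair. Then $W(\bar\g,f)$ has commuting supersymmetric local functionals $H_1,H_3,H_5,\dots$ of all odd spins. Their classical limits are nonzero and are described by Theorem \ref{thm:main}\textup{(2)}. For every $k\in\C$, the algebra $W(\bar\g,f,k)$ has a commuting family of nonzero supersymmetric local functionals with these spins.
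\end{theorem}

\begin{proof}
Let $j$ be odd, and put $X_0=0$ in case (c). At $z=1$, the element $a_j$ of \eqref{eq:aj} is a nonzero element of $\osp(X_1\oplus X_0)$. This algebra has trivial center and commutes with $x_2$. So $a_j$ is not central in $\LL^{x_2}$. Now apply Lemma \ref{lem:osp} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The formula for $H_j^{\rm cl}$ at arbitrary $q$ in Theorem \ref{thm:main}(2) applies in cases (a) and (b), and in case (c) when $\dim K_m=1$. In the remaining case, we have an explicit formula only for $q\in\g^0$.

The principal cases of \cite{RSS} are $X=R_m$ and $X=R_m\oplus R_0$. Thus $\osp(2n-1|2n)$ and $\osp(2n|2n)$ fall under (b), while $\osp(2n+1|2n)$ and $\osp(2n+2|2n)$ fall under (c). For $X=R_1$, Theorem \ref{thm:osp} quantizes the $N=1$ KdV hierarchy.
\end{remark}

\begin{remark}\label{rem:D21}
Theorem \ref{thm:main} also covers $\g=D(2,1;\alpha)$ with principal $f$. Take $\LL=\g[z,z^{-1}]$, $f_1=f$, and $E=ze_{\max}$, where $e_{\max}$ is a highest root vector. In each of the three summands $\ssl_2$ of $\g_{\bar0}$, the element $\Lambda^2=f^2+[f,E]$ is a combination of the two root vectors with nonzero coefficients. So it is semisimple. Moreover $\h=0$. The elements $z^n\Lambda^2$, $n\geq0$, give Hamiltonians of all odd spins.
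\end{remark}

\section{Integrals of motion of SUSY affine Toda theories}\label{sec:toda}

In this section, we apply the construction to the principal gradings of
\begin{equation}\label{eq:list}
\begin{gathered}
\osp(2n|2n)^{(2)},\qquad \osp(2n+1|2n)^{(1)},\qquad \osp(2n+2|2n)^{(1)},\\
D(2,1;\alpha)^{(1)},\qquad \mathfrak{psl}(n+1|n+1)^{(1)},
\end{gathered}
\end{equation}
taken without central extension, with $n\ge1$. The first three are the algebras $\LL$ of Section \ref{sec:osp} for $X=R_{2n-1}$, $R_{2n}$ and $R_{2n}\oplus R_0$. The fourth appears in Remark \ref{rem:D21}. The last is the subquotient of \eqref{eq:twist}, for $\gl(R_n)$, formed by the supertraceless matrices modulo scalars. It inherits (L2) and the elements $a_j$.

We regrade each algebra by $\LL_i:=\LL(-i/2)$. Then $\mathfrak t=\LL_0$ is a Cartan subalgebra. The space $\LL_1$ has a basis of odd simple root vectors $e_i$ with $\Lambda=\sum e_i$, and their weights $\alpha_i$ span $\mathfrak t^*\cong\mathfrak t$. We now take $x_1=f_1=x_2=f_2=0$, $E=\Lambda$ and $\g=\mathfrak t$. The assumptions of Theorem \ref{thm:main} hold with $\h=0$. We have $C_\LL=V_\LL$, and the $W$-algebra is the SUSY Heisenberg algebra $\pi=V(\bar{\mathfrak t})$.

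Let $\pi_i$ be the Fock module generated by a vector $e^{\alpha_i}$ with
\[
\lb{J_y}{e^{\alpha_i}}=\hbar\alpha_i(y)e^{\alpha_i},\qquad \lb{\psi_y}{e^{\alpha_i}}=0,\qquad De^{\alpha_i}=\psi_{\alpha_i}e^{\alpha_i}.
\]
The Toda interaction is the sum of the screening operators $S_i=(De^{\alpha_i})_{(0)}:\pi\to\pi_i$. As in \cite{FF}, a functional $\int u$ is a \emph{local integral of motion} if $S_iu\in\partial\pi_i$ for all $i$.

\begin{theorem}\label{thm:toda}
For each algebra in \eqref{eq:list}, the functionals $H_a\in\pi/\partial\pi$ are commuting supersymmetric local integrals of motion of the quantum Toda theory. They have nonzero classical limits in all odd spins in the first four cases, and in all spins not divisible by $n+1$ in the last case.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it remains to check the screening conditions. Let $\tilde\pi=\pi\oplus\bigoplus_i\pi_i$ be the square-zero extension of $\pi$. Define a homomorphism $\varphi:V_\LL\to\tilde\pi$ of SUSY vertex algebras which is the identity on $\pi$ and sends $c_{e_i}$ to $e^{\alpha_i}$. It kills $\psi_a$ for $a\in\LL_{\ge1}$ and $c_a$ for $a\in\LL_{\ge2}$. These assignments preserve the brackets of the generators.

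We claim that $\varphi d_+=S\varphi$ for the derivation $S=\pm\hbar^{-1}\sum S_i$ of $\tilde\pi$, with a suitable overall sign. Both sides anticommute with $D$, so it suffices to check this on $\psi_a$ and $c_a$. For $y\in\mathfrak t$, we have $d_+\psi_y=\pm c_{[y,E]}$, and both sides give $\pm\sum\alpha_i(y)e^{\alpha_i}$. Next,
\[
\varphi(d_+\psi_{e_i})=\psi_{\alpha_i}e^{\alpha_i}-De^{\alpha_i}=0 .
\]
On the other currents and on the ghosts, both sides vanish term by term. This proves the claim.

The density $\varphi(I_a)\in\pi$ represents $H_a$. From $d_+I_a=\partial\xi_a$ we obtain $S\varphi(I_a)=\partial\varphi(\xi_a)$. Its component in $\pi_i$ is the required condition.
\end{proof}

The cases $\osp(2|2)^{(2)}$ and $\mathfrak{psl}(2|2)^{(1)}$ are the $N=1$ and $N=2$ sine-Gordon theories.

\end{document}
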